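\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\tf}{\textsc{f}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Marginal $\gamma$-stable pinning: a short proof]{A short proof of marginal relevance for the $\gamma$-stable pinning model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the pinning of a renewal with tail exponent $\alpha$ by a random environment with tail exponent $\gamma\in(1,2)$.
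For the marginal value $\alpha=1-\gamma^{-1}$, Lacoin proved that disorder of intensity $\beta$ shifts the critical point by at least $\exp(-A\beta^{-2\gamma})$.
We give a short proof of this theorem, which needs no coarse graining, no variance computation and no renewal theorem.
It rests on the logarithmic factor that appears in the tail of a product of heavy-tailed variables.
A product of two variables gives Lacoin's bound, and longer products improve it to $\exp(-A\beta^{-\gamma}(2+|\log\beta|))$.
\end{abstract}

\maketitle

\section{Introduction}

In the disordered pinning model, a renewal process collects a random reward at each site that it visits. As the mean reward increases, the process goes from a delocalized to a localized phase (see \cite{G}). A basic question is whether weak disorder moves the transition point. When the rewards have finite variance, the answer agrees with the criterion of Harris \cite{Harris}: it depends on whether the tail exponent $\alpha$ of the renewal jumps is above or below $1/2$. The marginal value $\alpha=1/2$ was treated in \cite{GLT10,GLT11,BL}.

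\medskip

When the rewards have a power-law tail with exponent $\gamma\in(1,2)$, Lacoin and Sohier \cite{LS} found that the threshold becomes $1-\gamma^{-1}$. Lacoin \cite{L} then showed that the critical point is shifted at the threshold itself. Related results for heavy-tailed disorder can be found in \cite{V}, for directed polymers, and in \cite{Gomez}, for scaling limits.

\medskip

The argument of \cite{L} divides space into large cells and penalizes the cells containing two high peaks of the environment. The logarithmic divergence that makes disorder relevant comes from a sum over the distance between the peaks. Exploiting it takes sharp renewal estimates, a variance bound under a tilted measure and a limit theorem for the number of contacts. A coarse graining then puts the cells together.

\medskip

In this note we use a different divergence. We keep the \emph{distance} between the two peaks fixed and let their \emph{heights} vary, prescribing only their product. This already produces a logarithm, and it involves only two consecutive steps of the renewal. We then cut each trajectory at the places where it collects such a pair. With this decomposition, a geometric series and one application of H\"older's inequality complete the proof.

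\section{Model and results}

\subsection{The pinning model and its critical point}

Let $\tau=(\tau_i)_{i\ge0}$, with law $\bP$, start from $\tau_0=0$ and have independent and identically distributed (IID) increments in $\{1,2,\dots\}$. We suppose that, for some $C_K>0$,
\begin{equation}\label{K}
K(n):=\bP[\tau_1=n]\stackrel{n\to\infty}{\sim}C_K\,n^{-(1+\alpha)},\qquad \alpha\in(0,1).
\end{equation}
The environment $(\omega_n)_{n\ge1}$ is an IID sequence with law $\bbP$. It satisfies $\bbE[\omega_1]=0$ and $\bbP[\omega_1\ge-a]=1$ for some $a\in(0,1)$, and, for some $C_{\bbP}>0$,
\begin{equation}\label{tail}
\bbP[\omega_1\ge y]\stackrel{y\to\infty}{\sim}C_{\bbP}\,y^{-\gamma},\qquad \gamma\in(1,2).
\end{equation}
For $\beta\in[0,1]$ we write
$$\xi_n:=1+\beta\omega_n.$$
These variables are IID, positive and of mean one. For $h\in\bbR$, the partition function and the free energy are
\begin{equation}
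Z^{\beta,\omega}_{N,h}:=\bE\Big[\ind_{\{N\in\tau\}}\prod_{n\in\tau\cap[1,N]}e^h\xi_n\Big],
\qquad
\tf(\beta,h):=\lim_{N\to\infty}\frac1N\log Z^{\beta,\omega}_{N,h}.
\end{equation}
The limit exists $\bbP$-a.s.\ and is not random \cite[Theorem 4.1]{G}. It is non-negative and non-decreasing in $h$, and the critical point is
$$h_c(\beta):=\inf\{h\in\bbR : \tf(\beta,h)>0\}.$$

\subsection{Disorder relevance and earlier results}

One has $h_c(0)=0$, and Jensen's inequality gives $h_c(\beta)\ge0$. The issue is whether this inequality is strict for small $\beta>0$. By \cite{LS}, it is not when $\alpha<1-\gamma^{-1}$, and it is when $\alpha>1-\gamma^{-1}$. The remaining case is the subject of the main theorem of \cite{L}.

\begin{theorema}[Lacoin \cite{L}]\label{thA}
If $\alpha=1-\gamma^{-1}$, there is $A>0$ such that
$$h_c(\beta)\ge\exp\left(-A\beta^{-2\gamma}\right)>0\qquad\text{for all }\beta\in(0,1].$$
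\end{theorema}

\subsection{Main result}

We prove the following statement, whose case $k=2$ is Theorem \ref{thA}. A reader interested only in that theorem can set $k=2$ everywhere.

\begin{theorem}\label{main}
If $\alpha=1-\gamma^{-1}$, there is $A>0$, depending only on $K$ and on the law of $\omega_1$, such that for every integer $k\ge2$ and every $\beta\in(0,1]$,
\begin{equation}\label{bound}
h_c(\beta)\ge\exp\left(-Ak\,\beta^{-\frac{\gamma k}{k-1}}\right).
\end{equation}
\end{theorem}

\begin{rem}
For $k=2+\lfloor|\log\beta|\rfloor$ we have $\beta^{-\gamma/(k-1)}\le e^{\gamma}$, so that \eqref{bound} yields
$$h_c(\beta)\ge\exp\left(-Ae^{\gamma}\beta^{-\gamma}(2+|\log\beta|)\right).$$
It is suggested in \cite{L} that the exponent $2\gamma$ of Theorem \ref{thA} could be lowered to $\gamma$. The bound above achieves this up to a logarithmic factor. We do not claim that it is optimal.
\end{rem}

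\begin{rem}
Several ideas used below come from earlier work.
Fractional moments were applied to pinning in \cite{T,DGLT}.
The reduction to an inequality of the form $\sum_n\bbE[X_n^\theta]<1$ follows the pattern of \cite{CV,T}, where trajectories are cut after a deterministic number of steps.
Our use of H\"older's inequality is an elementary form of the change of measure of \cite{DGLT,GLT10}.
The idea of looking at high peaks is from \cite{LS}, and that of looking at pairs of them is from \cite{L}.
Passing from pairs to $k$-tuples to improve the exponent is in the spirit of \cite{GLT11,BL}.
The principle that a too heavy tail for a partition function rules out weak disorder appears, for directed polymers, in \cite{J,JL}.
What we add is the threshold on the product of the heights, together with cutting points that depend on the environment.
\end{rem}

\subsection{Organization of the paper}

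In Section \ref{red} we state a criterion for a shift of the critical point (Proposition \ref{crit}) and deduce Theorem \ref{main} from it. The criterion is proved in Section \ref{cut}. Apart from the existence of the free energy, which is needed to define $h_c(\beta)$, no result on pinning models or renewal processes is used.

\section{Reduction to the tail of a product}\label{red}

\subsection{A criterion for the critical point shift}

The next proposition holds for every $\alpha\in(0,1)$. It uses only that the $\xi_n$ are IID, positive and of mean one.

\begin{proposition}\label{crit}
There is a constant $C\ge1$, depending only on $K$, with the following property. Let $k\ge1$ be an integer, let $t>0$, and set $p:=\bbP[\xi_1\cdots\xi_k\ge t]$. If
\begin{equation}\label{hyp}
t\,p^{1-\alpha}\ge C^k,
\end{equation}
then $h_c(\beta)\ge p^{\alpha}$.
\end{proposition}

Condition \eqref{hyp} compares two lengths. After averaging over the environment, a trajectory collects $k$ neighboring rewards with product at least $t$ about once every $(tp)^{-1}$ jumps, or more often. That many jumps cover a distance of order $(tp)^{-1/\alpha}$. A typical environment, however, offers such a group of rewards only once every $p^{-1}$ sites. Under \eqref{hyp}, the first length is much smaller than the second.

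\subsection{Proof of Theorem \ref{main} from Proposition \ref{crit}}

By \eqref{tail}, there is $c\in(0,1]$ such that $\bbP[\omega_1\ge y]\ge cy^{-\gamma}$ for all $y\ge1$. For $\beta\in(0,1]$ it follows that
$$\bbP[\xi_1\ge y]\ge\bbP[\omega_1\ge y/\beta]\ge c\beta^{\gamma}y^{-\gamma}\qquad\text{for all }y\ge1.$$
Thus $\xi_i$ stochastically dominates $B_i\,e^{Y_i/\gamma}$, where the $B_i$ are Bernoulli variables with parameter $c\beta^\gamma$, the $Y_i$ are standard exponential variables, and all are independent. The sum $Y_1+\dots+Y_k$ exceeds $s\ge0$ with probability $e^{-s}\sum_{j=0}^{k-1}s^j/j!$. Keeping the last term, with $s=\gamma\log t$, we obtain for all $t\ge1$
\begin{equation}\label{prod}
p=\bbP[\xi_1\cdots\xi_k\ge t]\ge(c\beta^{\gamma})^k\,t^{-\gamma}\,\frac{(\gamma\log t)^{k-1}}{(k-1)!}.
\end{equation}
Now let $k\ge2$, set $D:=C^\gamma/c\ge1$, and define $t$ by
$$\gamma\log t=(k-1)\left(D\beta^{-\gamma}\right)^{\frac{k}{k-1}}.$$
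Since $(k-1)!\le(k-1)^{k-1}$, the bound \eqref{prod} gives $t^\gamma p\ge C^{\gamma k}$. As $1-\alpha=\gamma^{-1}$, this is exactly \eqref{hyp}. Therefore
$$h_c(\beta)\ge p^{\alpha}\ge p\ge t^{-\gamma}\ge\exp\left(-D^2k\,\beta^{-\frac{\gamma k}{k-1}}\right).$$
This is \eqref{bound} with $A=D^2$.\qed

\section{Cutting the trajectories: proof of Proposition \ref{crit}}\label{cut}

Fix an integer $d\ge1$ with $K(d)>0$. We assume \eqref{hyp}, with a constant $C$ that is chosen in Section \ref{first}. In particular $p>0$. We set
\begin{equation}\label{param}
h:=p^{\alpha},\qquad \ell:=2^{-5/\alpha}p^{-1},\qquad w(n):=(1+n/\ell)^{\alpha/2},\qquad\theta:=\frac{4}{4+\alpha}.
\end{equation}
We shall show that
$$S:=1+\sum_{N\ge1}Z^{\beta,\omega}_{N,h}$$
is finite almost surely. This implies $\tf(\beta,h)=0$, and hence $h_c(\beta)\ge h$.

\subsection{Rich blocks}

A \emph{path} is a finite increasing sequence $x=(x_0,\dots,x_m)$ of non-negative integers, with $m\ge0$ jumps. Its \emph{weight} is
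$$W(x):=\prod_{i=1}^m e^hK(x_i-x_{i-1})\,\xi_{x_i},$$
so that $S$ is the total weight of the paths starting from $0$.

A \emph{block} is a path with exactly $k$ jumps. We call the block $(x_0,\dots,x_k)$ \emph{rich} if
\begin{equation}\label{rich}
x_2-x_1=\dots=x_k-x_{k-1}=d\qquad\text{and}\qquad\xi_{x_1}\cdots\xi_{x_k}\ge t,
\end{equation}
and \emph{poor} otherwise. The first jump of a rich block is unconstrained.

Grouping the jumps $k$ at a time, from the start, divides any path into consecutive blocks followed by fewer than $k$ remaining jumps. We define:
\begin{itemize}
\item $X(m,n)$, the total weight of the paths from $m$ to $n$ that consist of some number (possibly zero) of poor blocks, then one rich block, and no remaining jump;
\item $R(m)$, the total weight of the paths starting from $m$, with any number of jumps, none of whose blocks is rich.
\end{itemize}
Cutting a path at the end of each of its rich blocks gives the identity
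\begin{equation}\label{dec}
S=\sum_{j\ge0}\ \sum_{0=n_0<n_1<\dots<n_j}X(n_0,n_1)\cdots X(n_{j-1},n_j)\,R(n_j).
\end{equation}
The variable $X(m,n)$ depends only on $(\xi_i)_{m<i\le n}$, and $R(m)$ only on $(\xi_i)_{i>m}$. Hence the factors in each term of \eqref{dec} are independent. Writing $X_n:=X(0,n)$ and $R:=R(0)$, we also see that $X(m,n)$ has the law of $X_{n-m}$ and $R(m)$ has the law of $R$.

We need two facts about these variables. The first is that $X_n$ usually vanishes. By \eqref{rich}, $X_n>0$ requires $n>(k-1)d$ and $\xi_{n-(k-1)d}\cdots\xi_{n-d}\,\xi_n\ge t$, whence
\begin{equation}\label{rare}
\bbP[X_n>0]\le p.
\end{equation}
The second is a first moment bound, proved in Section \ref{first}.

\begin{lemma}\label{mean}
For a suitable constant $C$ depending only on $K$, condition \eqref{hyp} implies
$$\sum_{n\ge1}w(n)\,\bbE[X_n]\le2\qquad\text{and}\qquad\bbE[R]<\infty.$$
\end{lemma}

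\subsection{Proof of Proposition \ref{crit} from Lemma \ref{mean}}

We apply to \eqref{dec} the inequality $(\sum_i y_i)^\theta\le\sum_i y_i^\theta$, valid for $y_i\ge0$. By independence,
\begin{equation}\label{geom}
\bbE[S^\theta]\le\bbE[R^\theta]\sum_{j\ge0}\rho^j,\qquad\text{where }\rho:=\sum_{n\ge1}\bbE[X_n^\theta].
\end{equation}
Write $X_n^\theta=(w(n)X_n)^\theta\cdot w(n)^{-\theta}\ind_{\{X_n>0\}}$. H\"older's inequality, applied jointly in $n$ and $\omega$, gives
$$\rho\le\Big(\sum_{n\ge1}w(n)\,\bbE[X_n]\Big)^{\theta}\Big(\sum_{n\ge1}w(n)^{-\frac{\theta}{1-\theta}}\,\bbP[X_n>0]\Big)^{1-\theta}.$$
By \eqref{param}, $w(n)^{-\theta/(1-\theta)}=(1+n/\ell)^{-2}$, and the sum of this quantity over $n\ge1$ is at most $\ell$. Lemma \ref{mean} and \eqref{rare} then yield
$$\rho\le2^\theta(p\ell)^{1-\theta}=2^{-1/(4+\alpha)}<1.$$
Since $\bbE[R^\theta]\le\bbE[R]^\theta<\infty$, the right-hand side of \eqref{geom} is finite, and $S<\infty$ almost surely.\qed

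\subsection{Proof of Lemma \ref{mean}}\label{first}

By \eqref{K}, there is $C_0$ such that $\bP[\tau_1>y]\le C_0y^{-\alpha}$ for all $y>0$. Hence
$$\bE[w(\tau_1)]-1=\frac\alpha2\int_0^\infty(1+y)^{\frac\alpha2-1}\,\bP[\tau_1>\ell y]\dd y
\le C_0\,\ell^{-\alpha}\int_0^\infty(1+y)^{\frac\alpha2-1}y^{-\alpha}\dd y.$$
The last integral converges because $\alpha\in(0,1)$, and $\ell^{-\alpha}=32h$. So there is $C_1\ge1$, depending only on $K$, such that
\begin{equation}\label{step}
e^h\,\bE[w(\tau_1)]\le e^{C_1h}.
\end{equation}
We choose $C:=4C_1/K(d)$.

For a path $x$, let $\overline W(x):=W(x)\prod_i w(x_i-x_{i-1})$. Summing over all blocks $x$ that start from $0$, define
$$u:=\sum_x\bbE\left[\overline W(x)\ind_{\{x\text{ is poor}\}}\right],\qquad
v:=\sum_x\bbE\left[\overline W(x)\ind_{\{x\text{ is rich}\}}\right].$$
As the $\xi_n$ are independent with mean one, \eqref{step} gives
\begin{equation}\label{total}
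u+v=\left(e^h\,\bE[w(\tau_1)]\right)^k\le e^{C_1kh}.
\end{equation}
Using $e^hw\ge1$ and summing over the first jump, we also get
$$v\ge K(d)^{k-1}\,\bbE\left[\xi_1\cdots\xi_k\,\ind_{\{\xi_1\cdots\xi_k\ge t\}}\right]\ge K(d)^{k-1}\,tp.$$
Now $tp\ge C^kh$ by \eqref{hyp}, and $tp\le1$ by Markov's inequality. Therefore
$$4C_1kh\le(4C_1)^kh\le K(d)^{k-1}\,tp\le\min(v,1).$$
Since $e^y\le1+2y$ on $[0,1]$, \eqref{total} implies $u+v\le1+2C_1kh\le1+v/2$. That is,
\begin{equation}\label{gap}
u\le1-v/2<1.
\end{equation}

Finally, $w(m+n)\le w(m)w(n)$, so $w(n)W(x)\le\overline W(x)$ for every path $x$ from $0$ to $n$. The successive blocks of a given path involve disjoint sets of variables $\xi_i$, so expectations factorize over blocks. Summing over the number $j$ of poor blocks and using \eqref{gap}, we conclude that
$$\sum_{n\ge1}w(n)\,\bbE[X_n]\le\sum_{j\ge0}u^jv=\frac{v}{1-u}\le2.$$
In the same way, summing also over the number $i<k$ of remaining jumps and using $W\le\overline W$,
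$$\bbE[R]\le\sum_{j\ge0}u^j\sum_{i=0}^{k-1}e^{ih}<\infty.$$
This proves the lemma, and with it Proposition \ref{crit} and Theorem \ref{main}.\qed

\end{document}
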